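# The Value of the Majority Blotto Game with Many Battlefields

Claude

*Autonomous unpublished manuscript*

## Abstract

In the Colonel Blotto game, two players divide budgets $A$ and $B$ among $K$ weighted battlefields, and each battlefield goes to the larger force. Strategies that maximize the expected weight won can be found by linear programming. A candidate in an election, however, wants to maximize the probability of winning a majority. This is the objective Borel posed in 1921, and its value has been known only in special cases.

We determine this value, up to a vanishing additive error, for all budgets and all weights in which the largest battlefield has a vanishing share. The value is the volume of the part of the unit cube below an explicit hyperplane. For equal weights it is
$$\Phi\Big(\sqrt{12K}\,\frac{A-B}{A+B}\Big)\pm O\Big(\frac{\log^2K}{\sqrt K}\Big),$$
where $\Phi$ is the standard normal distribution function. We give matching strategies for both players, which are sampled in nearly linear time without knowledge of the opponent's budget. The formula also holds asymptotically for indivisible troops, provided the number of troops per battlefield tends to infinity, however slowly. Finally, we prove a central limit theorem that gives the optimal probability of reaching any quota, at any fixed ratio of budgets.

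## 1 Introduction

A presidential campaign in the United States needs 270 electoral votes. A landslide wins the same office as a narrow victory, and a near miss wins no more than a rout. A party seeking control of a parliament is in the same position. How should such a competitor divide its budget to make winning as likely as possible? And how likely is a win when the opponent has a few percent more to spend?

**Colonel Blotto Game.** The standard model for these questions goes back to Borel [9]. Two players simultaneously allocate troops to battlefields, and a player's *score* is the total weight of the battlefields where he has more troops. Borel's game had three battlefields, and the goal was to win two. With equal budgets this amounts to maximizing the expected score. In general the two objectives are different.

The expected score is now well understood. Borel and Ville [10], Gross and Wagner [12] and Roberson [17] solved continuous versions of the game, and Hart [13] solved many discrete cases. Ahmadinejad et al. [1] gave a polynomial-time algorithm for the discrete game. Behnezhad, Dehghani, Derakhshan, HajiAghayi and Seddighin [7], motivated by the Electoral College, replaced it with a linear program of polynomial size. Fast approximation algorithms followed for large budgets [4] and for the continuous game [16, 8].

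Much less is known about the probability of winning; see the survey of Kovenock and Roberson [14]. Weinstein [21] studied three battlefields with unequal budgets. Barelli, Govindan and Wilson [3] studied the existence of a value. Lake [15] and Duffy and Matros [11] considered a different model, in which each battlefield is decided by a lottery. On the algorithmic side, Behnezhad et al. [5] introduced $(u,p)$-maxmin strategies, which reach a quota $u$ with probability $p$, and gave approximations that lose constant or logarithmic factors. A later paper [6] gave approximation schemes that compete with strategies of constant support, and conjectured that the unrestricted discrete problem is complete for exponential time. To our knowledge, no strategy was known to be within $o(1)$ of optimal for the majority game with many battlefields, even for equal weights and equal budgets.

We solve this game asymptotically. Let the weights be $w_1,\dots,w_K$, with sum $W$, and let $V_1,\dots,V_K$ be independent and uniform on $[0,1]$. We show that under optimal play A wins with probability
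$$\Pr\Big[\sum_i w_i\big(V_i-\tfrac12\big)\le \frac{A-B}{A+B}\,W\Big]\ \pm\ O\Big(\frac{\log^2\kappa}{\sqrt\kappa}\Big),\qquad \kappa=\frac{W^2}{\sum_i w_i^2}$$
(Theorem 4.6). The parameter $\kappa$ tends to infinity exactly when the share of the largest battlefield tends to zero. Nothing else is assumed about the weights or the budgets. In the discrete game there is a further error $O((K/N)^{1/3})$, where $N$ is the larger budget. The quota is not relaxed. This matters, because the winning probability moves from near 0 to near 1 when the quota changes by a fraction of order $1/\sqrt\kappa$.

We then treat every quota $u$ and every fixed budget ratio $\beta=B/A\le1$. When $\max_i w_i$ is small compared with $\|w\|_2$, the optimal probability that A's score exceeds $u$ is
$$\Phi\Bigg(\frac{(1-\beta/2)W-u}{\|w\|_2\sqrt{\beta(2-\beta)/12}}\Bigg)+o(1)$$
(Theorem 6.2). This determines the whole tradeoff between $u$ and $p$ in that regime, up to $o(1)$ in $p$.

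The main idea is that a uniform bid neutralizes more than the mean. If both players are charged for their troops at the right price, the net outcome of a battlefield is uniformly distributed whatever the opponent bids within range. It remains to spend the budget almost exactly without disturbing this property. For general quotas the opponent can also influence the variance, and we cancel that influence with a random tilt of the bid distributions.

## 2 Preliminaries

There are $K$ battlefields with weights $w_i>0$. We write
$$W=\sum_i w_i,\qquad \sigma^2=\sum_i w_i^2,\qquad \kappa=W^2/\sigma^2,\qquad w_{\max}=\max_i w_i .$$
Then $\kappa\le K$ and $W/w_{\max}\le\kappa\le (W/w_{\max})^2$. We assume $\kappa\ge2$. Players A and B have budgets $A,B>0$, and we put $N=\max(A,B)$ and $r=(A-B)/(A+B)$.

An allocation of A is a vector $x\ge0$ with $\sum_i x_i\le A$, and an allocation $y$ of B is defined likewise. Leftover troops can be placed anywhere without harm. Budgets and allocations are real in the *continuous* game and integral in the *discrete* game. The score of A is
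$$S=\sum_i w_i\,h(x_i,y_i),$$
where $h$ equals $1$, $\frac12$ or $0$ according as $x_i>y_i$, $x_i=y_i$ or $x_i<y_i$. The score of B is $W-S$.

**Definition 2.1 (Value).** A mixed strategy *guarantees* $p$ for quota $u$ if, against every allocation of the opponent, its score exceeds $u$ with probability at least $p$. The game with quota $u$ *has value* $p\pm\epsilon$ if A can guarantee $p-\epsilon$ for quota $u$ and B can guarantee $1-p-\epsilon$ for quota $W-u$. The *majority game* is the case $u=W/2$.

In this situation the maxmin and minmax winning probabilities are both within $\epsilon$ of $p$, and the two strategies form a $2\epsilon$-Nash equilibrium. This holds however the event $S=u$ is scored. Running times count operations on real numbers, including rounding and drawing random numbers.

We use three standard facts about a sum $X$ of independent centered random variables with total variance $v$.

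- *Hoeffding.* If the summands lie in intervals of lengths $\ell_i$, then $\Pr[X\ge t]\le\exp(-2t^2/\sum\ell_i^2)$ for $t\ge0$.
- *Bernstein.* If they are at most $c$ in absolute value, then $\Pr[X\ge t]\le\exp(-t^2/(2v+ct))$ for $t>0$.
- *Berry–Esseen.* Under the same condition, the distribution function of $X/\sqrt v$ is within $O(c/\sqrt v)$ of $\Phi$.

For independent uniform $V_i\in[0,1]$, define
$$\Psi(t)=\Pr\Big[\sum_i w_i\big(V_i-\tfrac12\big)\le t\Big].$$
Our goal is to show that the majority game has value close to $\Psi(rW)$. Since $\Psi(-t)=1-\Psi(t)$, it suffices to construct a strategy for A, for all $A$ and $B$.

**Lemma 2.2.** For all $c>0$ and $\eta\ge0$,
$$\Psi\Big(c\,\frac{A-B}{2A}\,W-\eta\sigma\Big)\ \ge\ \Psi(rW)-\sqrt2\,\eta-\tfrac12|\ln c|-O\big(\sqrt{(\log\kappa)/\kappa}\big).$$

**Proof.** Ball [2] proved that every hyperplane section of the unit cube has volume at most $\sqrt2$. Hence $\Psi'\le\sqrt2/\sigma$, which accounts for $\eta$. The density $\Psi'$ is symmetric and log-concave, so it is unimodal and $|t|\Psi'(t)\le\frac12$. Thus $|\Psi(ct)-\Psi(t)|\le\frac12|\ln c|$, which accounts for $c$.

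As $(A-B)/(2A)=r/(1+r)$, it remains to compare $\Psi(rW/(1+r))$ with $\Psi(rW)$. Let $r_0=\sqrt{(\ln\kappa)/\kappa}<2/3$. If $|r|\le r_0$, they differ by at most $\frac12|\ln(1+r)|=O(r_0)$. If $r<-r_0$, Hoeffding's inequality gives $\Psi(rW)\le\kappa^{-2}$. If $r>r_0$, it gives $\Psi(rW/(1+r))\ge\Psi(r_0W/2)\ge1-\kappa^{-1/2}$. ∎

## 3 Wrap-Around Formulation

The linear programs of [1, 7] rest on the fact that the expected score depends only on the marginal distributions of the bids. The winning probability does not. For example, take even $K\ge4$, unit weights and $A=B=K/2$. Let A draw one uniform $U\in[0,1]$, and bid $U$ on half of the battlefields and $1-U$ on the rest. His marginals are uniform, so his strategy is optimal for the expected score. But B can bid $1-2/K$ on the first half and $1$ on one other battlefield, and win a majority with probability $1-2/K$.

We therefore need to control the entire distribution of the score. The following lemma does this. Here $\{\cdot\}$ denotes the fractional part. A similar change of variables appears in Stanley's work on Eulerian numbers [18].

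**Lemma 3.1.** Let $U$ be uniform on $(0,1)$, and let $V(t)=\{t-U\}$.

1. For every real $t$, $V(t)$ is uniform on $[0,1)$.
2. For every $t\ge0$, we have $\mathbf 1[U>t]\ge V(t)+U-t$.
3. $V(t)-V(t')$ is centered, has absolute value at most $1$, and has variance at most $|t-t'|$.

**Proof.** Reflections and rotations of the circle preserve the uniform measure, which gives (1). The right side of (2) is $-\lfloor t-U\rfloor$. This is $1$ if $U>t\ge0$, and at most $0$ if $U\le t$. The difference in (3) is centered by (1). It takes two values at distance one, with probabilities $p$ and $1-p$, where $p=\{|t-t'|\}$. Its variance is $p(1-p)\le|t-t'|$. ∎

When (2) is summed over the battlefields, the terms $U-t$ add up to the difference of the budgets, suitably scaled. The remaining terms have a distribution that the opponent cannot affect.

As a first application, we analyze the strategy that draws independent uniform bids and rescales them to fit the budget. Vu, Loiseau and Silva [20] showed that strategies of this kind are nearly optimal for the expected score.

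**Proposition 3.2.** In the continuous majority game, let $x_i=Aw_iU_i/T$, where the $U_i$ are independent and uniform on $(0,1)$ and $T=\sum_jw_jU_j$. This strategy guarantees $\Psi(rW)-O(\kappa^{-1/8}\log\kappa)$.

**Proof.** We may assume that $\kappa$ is large. Put $\lambda=\sqrt{\ln\kappa}$ and $\gamma=\kappa^{-1/8}$. Fix $y$, and define
$$c_i=\min\Big(\frac{y_i}{Aw_i},\frac4W\Big),\qquad L(\tau)=\sum_iw_i\{c_i\tau-U_i\}.$$
Consider the grid of the $O(\lambda/\gamma)$ points $\tau=W/2+j\gamma\sigma$ with $j\in\mathbb Z$ and $|j|\gamma\le\lambda+1$. At each of them, $L(\tau)-L(W/2)$ has variance $O(\sigma^2\lambda/\sqrt\kappa)$, by Lemma 3.1(3). Apply Chebyshev's inequality and a union bound to these differences, and Hoeffding's inequality to $T$. With probability $1-O(\gamma\lambda^2)$, all the differences are at most $\gamma\sigma$ in absolute value and $|T-W/2|\le\lambda\sigma$.

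On this event, let $\tau$ be the least grid point with $\tau\ge T$. Since $\tau\ge W/4$, the inequality $U_i>c_i\tau$ forces $c_i=y_i/(Aw_i)$, and hence $x_i>y_i$. Lemma 3.1(2) gives
$$S\ \ge\ L(\tau)+T-\tau B/A\ \ge\ L(W/2)+\tau\,\frac{A-B}{A}-2\gamma\sigma .$$
Replace $\tau$ in the last expression by the less favorable end of the grid, which is $(1+O(\lambda/\sqrt\kappa))W/2$. The variable $L(W/2)-W/2$ is symmetric with distribution function $\Psi$, so Lemma 2.2 completes the proof. ∎

This already determines the limiting value of the continuous game. The error is large because the scale depends on the random draws, and the same dependence makes the bids hard to round. In the next section we fix the scale in advance.

## 4 Main Results

Let $m=\kappa$ in the continuous game and $m=\min(\kappa,A/K)$ in the discrete game. In the constructions below, $m$ exceeds a sufficiently large absolute constant. Put
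$$\lambda=\sqrt{\ln m},\qquad \rho=\sigma/\sqrt m ,$$
and let $J\ge1$ be the largest integer with $2^J\le m/(512\lambda^2)$. Since $m\le\kappa$, we have $\rho m\le W$ and $\sigma^2/W\le\rho$.

We bid independently on most battlefields and hold a small reserve. The reserve is divided into blocks of geometrically decreasing weight, and each block absorbs the fluctuation in the spending of the previous one.

**Definition 4.1 (Reserve Blocks).** A battlefield is *medium* if $W/(4K)\le w_i\le2\rho$. *Reserve blocks* are disjoint sets $G_1,\dots,G_J$ of medium battlefields whose total weights $W_j$ satisfy
$$\rho m/2^{j+3}\le W_j\le\rho m/2^{j+2}.$$
The other battlefields form $G_0$, of total weight $W_0$.

**Lemma 4.2.** Reserve blocks can be found in time $O(K)$. Together they contain at most $K\rho m/W$ battlefields. Moreover, $\sum_{i\in G_j}w_i^2\le\sigma^2/2^j$ for $0\le j\le J$.

**Proof.** The battlefields heavier than $2\rho$ have total weight at most $\sigma^2/(2\rho)\le W/2$. Those lighter than $W/(4K)$ have total weight at most $W/4$. So the medium ones have total weight at least $W/4\ge\rho m/4$.

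Fill the blocks greedily up to their lower bounds. The overshoot is at most $2\rho\le\rho m/2^{j+3}$, so the upper bounds hold. The total weight needed is less than $\rho m/4$, so we do not run out. Dividing this total by $W/(4K)$ bounds the number of battlefields. Finally, for $j\ge1$ we have $\sum_{G_j}w_i^2\le2\rho W_j\le\sigma^2/2^j$, and the case $j=0$ is trivial. ∎

**Definition 4.3 (Steered Bids).** Draw independent uniform $U_i\in(0,1)$. For $0\le j\le J$, let
$$F_j=\sum_{i\in G_j}w_i\big(U_i-\tfrac12\big),\qquad b_j=\lambda\sigma2^{-j/2}.$$
Put $\varepsilon_0=0$ and $\varepsilon_j=(b_{j-1}+F_{j-1})/W_j$ for $j\ge1$. The *steered bid* on battlefield $i\in G_j$ is $z_i=w_i(U_i-\varepsilon_j)$.

Write $z^+=\max(z,0)$ and $z^-=z^+-z$. Also let
$$b=\sum_{j<J}b_j\le4\lambda\sigma,\qquad M=\frac W2-b,\qquad \Lambda=160J\lambda^2\rho=O(\rho\log^2m).$$

**Lemma 4.4.** With probability $1-O(1/m)$, every $\varepsilon_j$ is nonnegative and
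$$M-\Lambda\le\sum_iz_i\le\sum_iz_i^+\le M+\Lambda. \tag{1}$$

**Proof.** The fluctuations telescope:
$$\sum_iz_i=\frac W2+\sum_{j=0}^JF_j-\sum_{j=1}^J(b_{j-1}+F_{j-1})=M+F_J .$$
By Lemma 4.2 and Hoeffding's inequality, each event $|F_j|\le b_j$ fails with probability at most $2/m^2$.

For $j\ge1$, let $e_j=2b_{j-1}/W_j$. Then $e_j^2\le512\lambda^22^j/m\le1$. Hence $Y_j=\sum_{i\in G_j}w_i\mathbf 1[U_i\le e_j]$ has mean $2b_{j-1}$. Its summands lie in $[0,2\rho]$, so its variance is at most $4\rho b_{j-1}$. Since $b_{j-1}\ge32\lambda^2\rho$, Bernstein's inequality gives
$$\Pr[Y_j>4b_{j-1}]\le e^{-b_{j-1}/(3\rho)}\le m^{-10}.$$

So with probability $1-O(1/m)$, we have $|F_j|\le b_j$ for all $j\ge0$ and $Y_j\le4b_{j-1}$ for all $j\ge1$. In that case $0\le\varepsilon_j\le e_j$ for $j\ge1$, and
$$\sum_{i\in G_j}z_i^-\le e_jY_j\le 8b_{j-1}^2/W_j\le128\lambda^2\rho .$$
The bids in $G_0$ are positive. By the maximality of $J$, we also have $|F_J|\le b_J\le32\lambda^2\rho$. Therefore $|F_J|+\sum_iz_i^-\le\Lambda$, which implies (1). ∎

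Rounding every bid up may waste $K$ troops. With equal weights, that is too many unless $A\gg K^{3/2}$. On $G_0$ we instead use a rounding whose errors have mean zero. The rounded bid is a mixture of the uniform distributions on even and on odd integers used by Hart [13].

**Lemma 4.5.** Let $q\ge0$ be an integer, let $a\in[0,1]$, and let $Z$ be uniform on $(0,n)$, where $n=2(q+a)>0$. There is a nonnegative integer $x=x(Z)$ with the following properties.

1. $x=Z-a+d$, where $\mathbb Ed=0$ and $|d|\le1$.
2. For every integer $y\ge0$, $h(x,y)=\mathbf 1[Z>y+a]+g$, where $\mathbb Eg=0$ and $\mathbb Eg^2\le1/(2n)$.

**Proof.** For integers $l\ge0$, let $I_{2l}=(2l,\,2l+2a]$ and $I_{2l+1}=(2l+2a,\,2l+2]$. The interval $I_k$, which may be empty, has midpoint $k+a$ and length at most $2$. The intervals $I_0,\dots,I_{2q}$ partition $(0,n]$. Set $x=k$ when $Z\in I_k$. This gives (1).

The identity in (2) holds with $g=(\frac12-\mathbf 1[Z>y+a])\,\mathbf 1[Z\in I_y]$. The interval $I_y$ is either contained in $(0,n]$ or disjoint from it, so $\mathbb Eg=0$. Also $\mathbb Eg^2\le\frac14\cdot\frac2n$. ∎

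**Theorem 4.6.** For all weights and budgets, the continuous majority game has value
$$\Psi\Big(\frac{A-B}{A+B}\,W\Big)\pm O\Big(\frac{\log^2\kappa}{\sqrt\kappa}\Big),$$
and the discrete majority game has value
$$\Psi\Big(\frac{A-B}{A+B}\,W\Big)\pm O\Big(\frac{\log^2\kappa}{\sqrt\kappa}+\Big(\frac KN\Big)^{1/3}\Big).$$
The implied constants are absolute. Each player's strategy depends only on the weights and his own budget, and can be sampled in time $O(K\log K)$.

**Proof.** We construct the strategy of A. If $B\ge2A$, then $\Psi(rW)\le e^{-2\kappa/9}$ and every strategy has the required guarantee. So in the analysis we may assume $A\ge N/2$. We may then assume that $m$ is large, since otherwise the claim is trivial.

Whenever the bids defined below exceed the budget, A plays an arbitrary allocation instead. Fix an allocation $y$ of B, and let $\mathcal E$ be the event of Lemma 4.4.

*The continuous game.* Let $s=A/(M+\Lambda)$, and bid $x_i=sz_i^+$. On $\mathcal E$ these bids are affordable. For $i\in G_j$, define
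$$t_i=\varepsilon_j+\frac{y_i}{sw_i},\qquad V_i=\{t_i-U_i\}.$$
Condition on the draws in $G_0,\dots,G_{j-1}$. This fixes the $V_i$ of those blocks and the $t_i$ of $G_j$. By Lemma 3.1(1), the $V_i$ of $G_j$ are then independent and uniform. By induction on $j$, the variables $V_1,\dots,V_K$ are exactly independent and uniform, although the bids are dependent.

If $U_i>t_i$, then $x_i>y_i$. On $\mathcal E$ every $t_i$ is nonnegative, so Lemma 3.1(2) and (1) give
$$S\ \ge\ \sum_iw_iV_i+\sum_iz_i-\frac Bs\ \ge\ \sum_iw_iV_i+\frac{A-B}s-2\Lambda .$$
Hence
$$\Pr[S>W/2]\ \ge\ \Psi\Big(\frac{A-B}{s}-2\Lambda\Big)-O(1/m).$$
We have $s=(1+O(\lambda/\sqrt m))\,2A/W$ and $\Lambda/\sigma=O(\log^2m/\sqrt m)$. The claim follows from Lemma 2.2.

*The discrete game: choosing the scale.* Let $\Gamma=\Lambda+2\rho$. We find $s>0$ and offsets $a_i\in[0,1]$ for $i\in G_0$, such that each $q_i=sw_i/2-a_i$ is a nonnegative integer and
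$$A-1\ \le\ s(M+\Gamma)-\sum_{i\in G_0}a_i\ \le\ A. \tag{2}$$
The middle expression equals $cs+\sum_{G_0}q_i$, where $c=(W-W_0)/2-b+\Gamma$. We have $c>0$, because $W-W_0\ge W_1\ge\sigma\sqrt m/16>2b$.

The function $f(s)=cs+\sum_{G_0}\lfloor sw_i/2\rfloor$ is increasing and right-continuous. Take the least $s$ with $f(s)\ge A$, and start with $q_i=\lfloor sw_i/2\rfloor$. Lowering $q_i$ by one for every $i$ with $sw_i/2$ an integer would bring $cs+\sum q_i$ down to the left limit of $f$ at $s$, which is at most $A$. Lower these $q_i$ one at a time, and stop as soon as the expression is at most $A$. Then (2) holds.

By (2), $s(M+\Gamma)\in[A-1,A+K]$. This confines $s$ to an interval of length $O(K/W)$, in which the terms of $f$ have $O(K)$ jumps in total. So $s$ can be found by sorting. Since $K/A\le1/m$, it also follows that $s=(1+O(\lambda/\sqrt m))\,2A/W$. In particular $s\ge A/W$. As $W\le\sigma\sqrt K$, we obtain
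$$\frac1s\le\frac{\sqrt K}s\le\frac{\sigma K}A\le\frac\sigma m\le\rho. \tag{3}$$

*The discrete game: the bids.* For $i\in G_0$, obtain $x_i$ by applying Lemma 4.5 to $Z=sz_i=sw_iU_i$, with parameters $q_i$ and $a_i$. Let $d_i$ and $g_i$ be the errors in that lemma. Both are functions of $U_i$ alone. On the reserve, bid $x_i=\lceil sz_i^+\rceil$ and put $a_i=0$.

By Lemma 4.2, the number of reserve battlefields is at most $K\rho m/W\le\rho A/W\le s\rho$. By (3) and Chebyshev's inequality, $\sum_{G_0}d_i\le s\rho$ with probability at least $1-1/m$. When this and $\mathcal E$ both hold, (1) and (2) give
$$\sum_ix_i\ \le\ s\sum_iz_i^+-\sum_ia_i+2s\rho\ \le\ A,$$
so the bids are affordable.

*The discrete game: the score.* For $i\in G_j$, put $t_i=\varepsilon_j+(y_i+a_i)/(sw_i)$ and $V_i=\{t_i-U_i\}$. As before, the $V_i$ are independent and uniform. We have $h(x_i,y_i)=\mathbf 1[U_i>t_i]+g_i$ on $G_0$, and $h(x_i,y_i)\ge\mathbf 1[U_i>t_i]$ on the reserve. On the event just described, Lemma 3.1(2) and (1)–(3) give
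$$
\begin{aligned}
S&\ \ge\ \sum_iw_iV_i+\sum_iz_i-\frac{B+\sum_ia_i}{s}+\sum_{i\in G_0}w_ig_i\\
&\ \ge\ \sum_iw_iV_i+\frac{A-B}s-2\Lambda-3\rho+\sum_{i\in G_0}w_ig_i .
\end{aligned}
$$
The last sum is centered, with variance at most
$$\sum_i\frac{w_i^2}{2sw_i}\le \frac{W^2}{2A}\le\frac{\sigma^2K}{A}.$$
Let $\eta=(K/A)^{1/3}$. By Chebyshev's inequality, that sum is below $-\eta\sigma$ with probability at most $\eta$. Lemma 2.2 now yields the guarantee
$$\Psi(rW)-O\big(\eta+\log^2m/\sqrt m\big).$$
If $m=\kappa$, this is the claim. Otherwise $m=A/K$, and $\log^2m/\sqrt m=O(\eta)$. ∎

The function $\Psi$ need not be close to a normal distribution function, since a few battlefields can carry most of $\sigma^2$ and very little of $W$. When this does not happen, the Berry–Esseen theorem gives a simpler formula.

**Corollary 4.7.** In Theorem 4.6, $\Psi(rW)$ may be replaced by $\Phi\big(\sqrt{12\kappa}\,\frac{A-B}{A+B}\big)$ at an additional error of $O(w_{\max}/\sigma)$. For equal weights, $\kappa=K$ and this error is $O(K^{-1/2})$.

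Games with few battlefields can be solved approximately by exhaustive search. So we also obtain an approximation scheme that neither relaxes the quota nor restricts the support.

**Corollary 4.8.** Fix $c>0$ and $\epsilon>0$. In continuous majority games with $w_{\max}\le K^{-c}W$, one can sample in polynomial time from a strategy whose guarantee is within $\epsilon$ of the supremum over all strategies. Taking $c=1$ covers all games with equal weights.

**Proof.** Here $\kappa\ge K^c$, so Theorem 4.6 suffices unless $K$ is bounded in terms of $c$ and $\epsilon$. Suppose it is. As $y$ varies, the winning sets $\{x:S>W/2\}$ cut out at most $(2n+1)^K$ subsets of any $n$ points. By the Vapnik–Chervonenkis theorem [19], for some $n=n(K,\epsilon)$, every mixed strategy is matched within $\epsilon/2$, against all $y$ at once, by the uniform distribution on a list of allocations $x^1,\dots,x^n$.

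We find the best list by a cell decomposition, as in [6, 8]. Put $x^0=0$. On battlefield $i$, the opponent need only bid some $x_i^j$ or slightly more. The guarantee of the list is therefore determined by the signs of the expressions $x_i^j-x_i^l$ and $\sum_ix_i^{j_i}-B$. There are boundedly many sign patterns. Linear programming finds a list for each feasible pattern, and we take the best. ∎

## 5 Limits of the Formula

Some dependence on each of $\kappa$ and $K/N$ is necessary in Theorem 4.6.

First, suppose that one battlefield holds more than half of the weight. Then the richer player wins with certainty, however small his advantage, while the formula is close to $\frac12$ when the advantage is small.

Second, consider the discrete game with unit weights, $A=K$ and $B=K-1$. Let A put one troop on every battlefield. Since $h(1,y)\ge1-y/2$ for integers $y\ge0$, his score is at least $(K+1)/2$. He again wins with certainty, while the formula tends to $\frac12$.

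We do not determine the value when $\kappa$ or $N/K$ stays bounded, and we do not claim that our error rates are optimal.

## 6 Colonel Blotto with an Arbitrary Quota

When one budget is a constant factor larger than the other, the majority game is all but decided, and other quotas become the interesting ones. Put
$$\alpha=\frac AN,\qquad \alpha'=\frac BN,\qquad \beta=\alpha\alpha',\qquad \mu=\alpha\Big(1-\frac{\alpha'}2\Big)W,\qquad D=\sigma\sqrt{\frac{\beta(2-\beta)}{12}} .$$
One of $\alpha,\alpha'$ equals $1$, so $\beta$ is the smaller budget divided by the larger. Thus $\mu=(1-\beta/2)W$ if A is richer, and $\mu=\beta W/2$ otherwise. Exchanging the players replaces $\mu$ by $W-\mu$ and leaves $D$ unchanged.

We start from the classical marginals for the expected score [17]. Per unit of weight, A bids $0$ with probability $1-\alpha$, and otherwise bids uniformly on $[0,1]$. For $t\ge0$ and $U$ uniform on $(0,1)$, define
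$$H(t)=1-\alpha+\alpha t,\qquad \xi(U)=\frac{(U-1+\alpha)^+}{\alpha},$$
$$X(t,U)=\{H(t)-U\}+U-\alpha'\xi(U),\qquad v(t)=\operatorname{Var}X(t,U).$$
Here $\xi(U)$ is the bid. For $t\le1$, the variable $X(t,U)$ is, up to an additive constant, the outcome against the bid $t$ minus a charge for the troops used. We have $\mathbb E\xi=\alpha/2$ and $\mathbb EX(t,U)=1-\beta/2$.

**Lemma 6.1.** The function $v$ is $3$-Lipschitz on $[0,\infty)$ and takes values in $[\beta^2/96,\,1]$. Moreover,
$$(1-\alpha')\,v(0)+\alpha'\int_0^1v(t)\,dt=\frac{\beta(2-\beta)}{12}. \tag{4}$$

**Proof.** Let $p=\{H(t)\}$. Then $X(t,U)=p+\mathbf 1[U>p]-\alpha'\xi(U)$. Hence $v\le1$, and
$$v(t)=p(1-p)-2\alpha'\int_p^1\big(\xi(u)-\tfrac\alpha2\big)\,du+\alpha'^2\operatorname{Var}\xi .$$
This expression is $3$-Lipschitz in $p$ and has equal values at $p=0$ and $p=1$. So $v$ is $3$-Lipschitz in $t$.

The interval $(1-\alpha,1)$ has a subinterval of length at least $\alpha/2$ that avoids $p$. Conditioned on $U$ lying there, $X$ is uniform on an interval of length at least $\alpha'/2$. Therefore $v\ge\frac\alpha2\cdot\frac{\alpha'^2}{48}\ge\beta^2/96$.

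For $t\in[0,1]$ we have $v(t)=\operatorname{Var}(\mathbf 1[\xi>t]-\alpha'\xi)$. If $\alpha=1$, this equals $(1-\beta)t(1-t)+\beta^2/12$. If $\alpha'=1$, the variable $\mathbf 1[\xi>t]-\xi$ is $0$ with probability $1-\beta$ and is otherwise uniform on $[-t,1-t]$. Then $v(t)=\beta/12+\beta(1-\beta)(t-\frac12)^2$. Integration gives (4) in both cases. ∎

For $\beta<1$ the function $v$ is not constant, so the opponent has some control over the variance of the score. He wants a high variance when he is behind and a low one when he is ahead. We remove this advantage by tilting all bid distributions in the direction of $v$, with a single normal random coefficient.

**Theorem 6.2.** Fix $\beta_0>0$, and let $\delta=w_{\max}/\sigma$. For all weights, all budgets with $\beta\ge\beta_0$ and every quota $u$, the continuous game has value
$$\Phi\Big(\frac{\mu-u}{D}\Big)\pm O\big(\sqrt\delta\,\log(2/\delta)\big).$$
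The same holds for the discrete game with an additional error $O(K\sqrt\kappa/N)$. The implied constants depend only on $\beta_0$.

**Proof.** By symmetry it suffices to treat A. We begin with the continuous game. Rescale the troops so that $N=W/2$. Then $A=\alpha W/2$ and $\alpha B=\alpha'A$. We may assume that $\delta$ is small. Note that $\sigma/W\le\delta$.

In this proof, let $\lambda=\sqrt{2\ln(1/\delta)}$ and $\zeta=(\mu-u)/D$. We have $\Phi(-\lambda)\le\delta$. If $\zeta<-\lambda$ there is nothing to prove, and if $\zeta>\lambda$ we may raise the quota until $\zeta=\lambda$. So assume $|\zeta|\le\lambda$.

*The strategy.* Draw a standard normal variable $Z$ and uniform variables $U_1,\dots,U_K$, all independent. Put
$$\theta=\frac{\zeta+Z}{2D},\qquad H_i(t)=H(t)-\theta w_i\big(v(t)-v(0)\big).$$
If $|Z|>\lambda$, which has probability at most $2\delta$, play arbitrarily. Otherwise $|\theta|=O(\lambda/\sigma)$ and $|\theta w_i|=O(\lambda\delta)$. By Lemma 6.1, $H_i$ is then continuous and increases with slope at least $\alpha/2$ from $H_i(0)=1-\alpha$.

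Let $\xi_i=H_i^{-1}(U_i)$ if $U_i>1-\alpha$, and $\xi_i=0$ otherwise. Bid
$$x_i=w_i\xi_i/R,\qquad\text{where } R=\frac1A\sum_iw_i\xi_i ,$$
and play arbitrarily if $R=0$.

Fix $y$, and put
$$t_i=\min(y_i/w_i,\,4),\qquad Q=\sum_iw_i^2\,v(t_i).$$
Until inequality (7), we condition on a value of $Z$ with $|Z|\le\lambda$.

*The rescaling factor.* By definition, $\alpha\xi_i=\alpha\xi(U_i)+\theta w_i(v(\xi_i)-v(0))$. Since $v$ is bounded and Lipschitz,
$$\xi_i=\xi(U_i)+\theta w_i\,\frac{v(\xi(U_i))-v(0)}{\alpha}+O(\theta^2w_i^2).$$
The fraction is bounded and has mean $I=\int_0^1v(t)\,dt-v(0)$. Multiply by $w_i$ and sum. We have $\theta^2\sum w_i^3=O(\lambda^2\delta\sigma)$ and $|\theta|(\sum w_i^4)^{1/2}=O(\lambda\delta\sigma)$. By Hoeffding's inequality, with probability $1-O(\delta)$,
$$AR=\sum_iw_i\xi(U_i)+\theta\sigma^2I+O(\lambda^2\delta\sigma) \tag{5}$$
and $|\sum_iw_i\xi(U_i)-A|\le\lambda\sigma$. In that case $|R-1|\le C\lambda\sigma/W$ for a constant $C\ge1$.

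*The score.* Consider the grid of the $O(\lambda/\delta)$ points $\tau=1+j\delta\sigma/W$ with $j\in\mathbb Z$ and $|\tau-1|\le2C\lambda\sigma/W$. At each of them, $|H_i(t_i\tau)-H(t_i)|=O(\lambda\delta)$. By Lemma 3.1(3), the sum
$$\sum_iw_i\Big(\{H_i(t_i\tau)-U_i\}-\{H(t_i)-U_i\}\Big)$$
has independent centered terms bounded by $\delta\sigma$, and variance $O(\lambda\delta\sigma^2)$. By Bernstein's inequality, its absolute value exceeds $\lambda^2\sqrt\delta\,\sigma$ with probability $e^{-\Omega(\lambda^3)}$. So with probability $1-O(\delta)$, this happens at no grid point.

Assume that all these good events hold, and let $\tau$ be the least grid point with $\tau\ge R$. Since $H_i(4\tau)\ge1$, the inequality $U_i>H_i(t_i\tau)$ forces $t_i=y_i/w_i$. It also gives $\xi_i>t_iR$, and hence $x_i>y_i$. By Lemma 3.1(2),
$$S\ \ge\ \sum_iw_i\big(\{H(t_i)-U_i\}+U_i\big)-\sum_iw_iH_i(t_i\tau)-\lambda^2\sqrt\delta\,\sigma. \tag{6}$$

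To bound the second sum, observe that
$$\alpha\tau\sum_iw_it_i\le\alpha\tau B=\alpha'A\tau\le\alpha'AR+\delta\sigma,\qquad \theta\sum_iw_i^2v(t_i\tau)=\theta Q+O(\lambda^2\delta\sigma).$$
Identity (4) says that $\sigma^2(v(0)+\alpha'I)=D^2$. Together with (5), these facts give
$$\sum_iw_iH_i(t_i\tau)\ \le\ (1-\alpha)W+\alpha'\sum_iw_i\xi(U_i)-\theta(Q-D^2)+O(\lambda^2\delta\sigma).$$
Let $L=\sum_iw_i\big(X(t_i,U_i)-\mathbb EX(t_i,U_i)\big)$. Substitute the last bound into (6), and use $(1-\beta/2)W-(1-\alpha)W=\mu$ and $\mu-u=\zeta D$. We find that, with probability $1-O(\delta)$,
$$S-u\ \ge\ \zeta D+L+(\zeta+Z)\,\frac{Q-D^2}{2D}-O(\lambda^2\sqrt\delta\,\sigma). \tag{7}$$

*The cancellation.* Now remove the conditioning on $Z$. The variable $L$ is independent of $Z$ and has variance $Q=\Omega(\sigma^2)$. By the Berry–Esseen theorem, replacing $L$ with a centered normal variable of variance $Q$ changes the distribution function of the right side of (7) by $O(\delta)$.

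After this replacement, the sum of the first three terms on that side is normal. Its mean is
$$\zeta D+\zeta\,\frac{Q-D^2}{2D}=\zeta\,\frac{Q+D^2}{2D},$$
and its variance is
$$Q+\frac{(Q-D^2)^2}{4D^2}=\Big(\frac{Q+D^2}{2D}\Big)^2 .$$
The mean is therefore exactly $\zeta$ standard deviations, whatever value of $Q$ the opponent has chosen. The standard deviation is at least $D/2=\Omega(\sigma)$. Hence
$$\Pr[S>u]\ge\Phi(\zeta)-O(\lambda^2\sqrt\delta),$$
which proves the continuous case.

*The discrete game.* We may assume that $K\sqrt\kappa/N$ is small, so that $A-K\ge A/2$. Player A uses the continuous strategy for budgets $A-K$ and $B$, whose ratio is at least $\beta_0/2$, and rounds every bid up. The rounded bids are affordable, and rounding up cannot lower his score. Both $\mu/W$ and $\ln D$ are Lipschitz functions of $\ln(A/B)$, which has changed by $O(K/N)$. So $\Phi((\mu-u)/D)$ has changed by $O(WK/(\sigma N))=O(K\sqrt\kappa/N)$. ∎
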